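\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\DeclareMathOperator{\am}{am}

\begin{document}

\title[Two conjectures of Fan by chip-firing]{A chip-firing proof of two conjectures in spectral hypergraph theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Zheng proved two conjectures of Fan: for a connected uniform hypergraph, the spectral radius and the zero Laplacian eigenvalue have the same algebraic multiplicity, equal to the number of points of the projective eigenvariety. We give a short elementary proof of both, using Macaulay's formula and the maximum principle for a stochastic matrix. The proof applies to every weakly irreducible nonnegative tensor.
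\end{abstract}

\maketitle

\section{Introduction}

Let $\T=(t_{i_1\cdots i_k})$ be a complex tensor of order $k\ge 2$ and dimension $n$, so that each index runs over $[n]=\{1,\ldots,n\}$. All our statements are trivial for $n=1$, and we assume $n\ge2$. The digraph $D(\T)$ on $[n]$ has an arc from $i$ to each of $i_2,\ldots,i_k$ whenever $t_{ii_2\cdots i_k}\neq0$. The tensor is \emph{weakly irreducible} when this digraph is strongly connected, and \emph{nonnegative} when its entries are. We write $\mathcal I$ for the diagonal tensor with ones on the diagonal, and for $\x\in\CC^n$ we put
\[
(\T\x^{k-1})_i=\sum_{i_2,\ldots,i_k\in[n]}t_{ii_2\cdots i_k}x_{i_2}\cdots x_{i_k}.
\]

The following notion is due to Lim \cite{Lim05} and Qi \cite{Qi05}.

\begin{definition}[\cite{Lim05,Qi05}]
A nonzero $\x\in\CC^n$ is an \emph{eigenvector} of $\T$ with \emph{eigenvalue} $\lambda$ if $(\T\x^{k-1})_i=\lambda x_i^{k-1}$ for all $i\in[n]$.
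\end{definition}

The eigenvalues are the roots of the \emph{characteristic polynomial} $\varphi_\T(\lambda)$, the resultant of the $n$ forms $\lambda x_i^{k-1}-(\T\x^{k-1})_i$. The multiplicity of a root $\lambda$ is its \emph{algebraic multiplicity} $\am(\lambda,\T)$, and the largest modulus of a root is the \emph{spectral radius}. The eigenvectors for $\lambda$, taken up to scalars, form the \emph{projective eigenvariety} $\VV_\lambda(\T)\subseteq\mathbb P^{n-1}$.

Of the Perron--Frobenius theorem of Friedland, Gaubert and Han \cite{FGH13} and Yang and Yang \cite{YY11}, we need only the existence statement.

\begin{theorem}[\cite{FGH13,YY11}]\label{PF}
The spectral radius of a weakly irreducible nonnegative tensor is an eigenvalue with a positive eigenvector.
\end{theorem}

A \emph{$k$-uniform hypergraph} $H$ on $[n]$ is a family of $k$-subsets of $[n]$, called edges. Its \emph{adjacency tensor} $\mathcal A(H)$ \cite{CD12} has entry $1/(k-1)!$ at $(i_1,\ldots,i_k)$ if $\{i_1,\ldots,i_k\}$ is an edge, and $0$ elsewhere. This tensor is weakly irreducible exactly when $H$ is connected, and its spectral radius is called the spectral radius of $H$. The \emph{Laplacian tensor} \cite{Qi14} is $\mathcal L(H)=\mathcal D(H)-\mathcal A(H)$, where $\mathcal D(H)$ is the diagonal tensor of vertex degrees.

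Chen and Bu \cite{CB23} determined the multiplicity of the spectral radius of a hypertree. Fan \cite{Fan26} showed that $\am(\rho,\T)\ge|\VV_\rho(\T)|$ for every weakly irreducible nonnegative tensor $\T$ with spectral radius $\rho$; a lower bound valid for all tensors and eigenvalues has since been obtained by Do\u{g}an, Tsigaridas and Zafeirakopoulos \cite{DTZ26}. Fan also proposed the following two statements.

\begin{conjecture}[\cite{Fan26}]\label{conj1}
Every connected $k$-uniform hypergraph $H$ with spectral radius $\rho$ satisfies
\[
\am(\rho,\mathcal A(H))=|\VV_\rho(\mathcal A(H))|.
\]
\end{conjecture}

\begin{conjecture}[\cite{Fan26}]\label{conj2}
Every connected $k$-uniform hypergraph $H$ with spectral radius $\rho$ satisfies
\[
\am(0,\mathcal L(H))=\am(\rho,\mathcal A(H)).
\]
\end{conjecture}

Zheng \cite{Zheng26} proved both, together with $\am(0,\mathcal L(H))=|\VV_0(\mathcal L(H))|$. That proof starts from Fan's Poisson formula over a discrete valuation ring and Fan's theorems on local intersection multiplicities. It then follows each eigenvector by the implicit function theorem and splits a completed algebra by lifting idempotents.

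In this paper we replace this local analysis by a count. Macaulay's formula expresses $\varphi_\T$ as a quotient of the characteristic polynomials of two matrices. After scaling, the first is the transition matrix of a chip-firing game, and the second does not have the eigenvalue $1$. We show that the fixed vectors of the first matrix are the functions constant on the cosets of the lattice generated by the moves. The algebraic multiplicity is therefore the order of a finite abelian group, and the eigenvariety is the set of characters of that group. The group does not depend on the diagonal of the tensor, which gives Conjecture~\ref{conj2}.

The closest earlier method is that of Li, Su and Fallat \cite{LSF23}, who interpreted the Macaulay matrix of a hypergraph as a chip-firing digraph and used it to compute the characteristic polynomials of hypertrees. Before them, Bao, Fan, Wang and Zhu \cite{BFWZ18} combined chip-firing with the Poisson formula for starlike hypergraphs. The group structure and the finiteness of the eigenvariety are due to Fan, Bao and Huang \cite{FBH19,FHB22}. What we add is the count by cosets for an arbitrary connected hypergraph. The proof assumes none of the results of these papers, and quotes only Theorem~\ref{PF} and Macaulay's formula, which we recall next.

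\section{Preliminaries}

Put $d=k-1$ and $N=n(d-1)+1$. Let $\varepsilon_1,\ldots,\varepsilon_n$ be the standard basis of $\ZZ^n$. For $\alpha\in\ZZ^n$, write $\x^\alpha=\prod_i x_i^{\alpha_i}$ and call $\sum_i\alpha_i$ the \emph{total} of $\alpha$. Let $\Omega$ be the set of nonnegative integer vectors of total $N$. Each $\alpha\in\Omega$ has an index $i$ with $\alpha_i\ge d$. We denote the least such index by $i(\alpha)$, and call $\alpha$ \emph{reduced} if there is no other.

The \emph{Macaulay matrix} of $\T$ is the $\Omega\times\Omega$ matrix $M$ defined by
\[
\x^{\alpha-d\varepsilon_i}\,(\T\x^{k-1})_i=\sum_{\beta\in\Omega}M_{\alpha\beta}\,\x^\beta,\qquad \alpha\in\Omega,\quad i=i(\alpha).
\]
Let $M'$ be its principal submatrix on the vectors that are not reduced. Macaulay's formula for the resultant \cite{Mac02} (see \cite[Chapter 3, Theorem 4.9]{CLO98}), applied to the forms $\lambda x_i^d-(\T\x^{k-1})_i$, reads as follows. An empty determinant equals $1$.

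\begin{theorem}[\cite{CLO98,Mac02}]\label{Macaulay}
For every tensor $\T$,
\[
\varphi_\T(\lambda)=\pm\frac{\det(\lambda I-M)}{\det(\lambda I-M')}.
\]
\end{theorem}

Now let $\T$ be nonnegative. Collecting equal monomials, write
\[
(\T\x^{k-1})_i=\sum_{\mu\in S_i}p_i(\mu)\,\x^{d\varepsilon_i+\mu},\qquad p_i(\mu)>0.
\]
We call the elements of $S_i$ the \emph{moves at $i$}. A move $\mu$ at $i$ has total $0$ and satisfies $\mu_i\ge-d$ and $\mu_j\ge0$ for $j\ne i$. For $j\neq i$, the pair $(i,j)$ is an arc of $D(\T)$ exactly when $\mu_j>0$ for some $\mu\in S_i$. The nonzero entries of $M$ are
\begin{equation}\label{entries}
M_{\alpha,\alpha+\mu}=p_i(\mu),\qquad \alpha\in\Omega,\quad i=i(\alpha),\quad \mu\in S_i.
\end{equation}
One may think of $\alpha_i$ as a number of chips on the vertex $i$. For $\T=\mathcal A(H)$, a move at $i$ chooses an edge containing $i$ and passes one chip from $i$ to each other vertex of that edge.

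Let $\ZZ^n_0$ be the group of integer vectors of total $0$, let $\Lambda$ be the subgroup generated by all the moves, and put
\[
G(\T)=\ZZ^n_0/\Lambda.
\]

\section{Proof of Conjecture \ref{conj1}}

Throughout this section $\T$ is nonnegative and weakly irreducible. We first allow the moves to be made in any order, and allow the vertex $n$ to go into debt.

A \emph{configuration} is a vector $\alpha\in\ZZ^n$ with $\alpha_i\ge0$ for all $i<n$. It is \emph{stable} if $\alpha_i<d$ for all $i<n$. A move $\mu$ at $i$ is \emph{legal} for $\alpha$ if $i=n$ or $\alpha_i\ge d$, and it produces the configuration $\alpha+\mu$. We say that $\alpha$ \emph{leads to} $\beta$, and write $\alpha\to\beta$, if some sequence of legal moves, possibly empty, takes $\alpha$ to $\beta$. Extra chips never make a move illegal, so
\begin{equation}\label{add}
\alpha\to\beta\quad\text{implies}\quad\alpha+\gamma\to\beta+\gamma\quad\text{for every configuration }\gamma.
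\end{equation}
A stable configuration of total $N$ has last coordinate at least $N-(n-1)(d-1)=d$. It is therefore a reduced element of $\Omega$.

The next two lemmas adapt standard arguments for chip-firing on graphs \cite{Biggs99,BLS91,Dhar90} to our game, in which a vertex has a choice of moves.

\begin{lemma}\label{game}
The following statements hold.
\begin{enumerate}
\item Every configuration leads to a stable one.
\item Any two configurations that are congruent modulo $\Lambda$ lead to a common stable configuration.
\item The set $\Omega$ has exactly $|G(\T)|$ congruence classes modulo $\Lambda$. In particular, $G(\T)$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For each $i<n$, fix a move at $i$ that passes a chip to a vertex whose distance to $n$ in $D(\T)$ is smaller. Make these moves for as long as one of them is legal. If this never stops, choose a vertex closest to $n$ among those that move infinitely often. It passes infinitely many chips to a vertex that moves only finitely often. This is impossible, since the total is constant and all coordinates are bounded below (the last one never decreases).

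(2) By \eqref{add}, the set $W=\{\xi:0\to\xi\}\subseteq\Lambda$ is closed under addition. Let $(i,j)$ be an arc with $j\notin\{i,n\}$, and take $\mu\in S_i$ with $\mu_j>0$. If $\xi\in W$, and either $i=n$ or $\xi_i>0$, then $\mu$ is legal for $d\xi$. So $d\xi+\mu$ is an element of $W$ with positive $j$-th coordinate. Starting with $\xi=0$ and following paths from $n$, we obtain such an element for every $j<n$. Taking $d$ times their sum gives
\[
\omega\in W\quad\text{with}\quad\omega_j\ge d\quad\text{for all }j<n.
\]
Every move $\mu$ is legal for $\omega$, so $\mu=(\omega+\mu)-\omega$ lies in the group $W-W$. Hence $\Lambda=W-W$. If $\alpha$ and $\beta$ are congruent configurations, we can therefore write $\alpha+\xi=\beta+\eta$ with $\xi,\eta\in W$. By \eqref{add}, both $\alpha$ and $\beta$ lead to this configuration, and by (1) it leads to a stable one.

(3) The integer vectors of total $N$ form $|G(\T)|$ classes modulo $\Lambda$. If $\alpha$ is such a vector, then $\alpha+m\omega$ is a configuration for a large integer $m$. It leads to a stable configuration, which lies in $\Omega$ and is congruent to $\alpha$. So every class meets $\Omega$.
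\end{proof}

A \emph{walk} is a finite sequence in $\Omega$ in which $M_{\alpha\beta}>0$ whenever $\beta$ immediately follows $\alpha$. By \eqref{entries}, a walk at $\alpha$ may use any move at $i(\alpha)$, but no other. This restriction does not affect which stable configurations can be reached.

\begin{lemma}\label{walk}
If $\alpha\in\Omega$ leads to a stable configuration $\gamma$, then there is a walk from $\alpha$ to $\gamma$.
\end{lemma}

\begin{proof}
We use induction on the length of a legal sequence from $\alpha$ to $\gamma$, the empty sequence being trivial. A nonempty sequence contains a move at $i=i(\alpha)$. Indeed, if $i=n$, then $\alpha$ is stable and the first move must be at $n$. If $i<n$, then $\alpha_i\ge d>\gamma_i$, and only moves at $i$ lower the $i$-th coordinate.

Bring the first move $\mu$ made at $i$ to the front. It is legal for $\alpha$. The moves that it overtakes remain legal, because they are made at other vertices, from which $\mu$ removes no chips. Thus $M_{\alpha,\alpha+\mu}>0$, and a shorter legal sequence takes $\alpha+\mu\in\Omega$ to $\gamma$.
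\end{proof}

By Theorem~\ref{PF}, Conjecture~\ref{conj1} is the case $\T=\mathcal A(H)$ of the following theorem.

\begin{theorem}\label{main}
Let $\T$ be a weakly irreducible nonnegative tensor, and let $\rho$ be an eigenvalue of $\T$ with a positive eigenvector. Then
\[
\am(\rho,\T)=|G(\T)|=|\VV_\rho(\T)|.
\]
\end{theorem}

\begin{proof}
Let $\mathbf v$ be the positive eigenvector. Since $\T\ne0$, we have $\rho>0$. Replace each entry $t_{ii_2\cdots i_k}$ by $\rho^{-1}v_i^{-d}\,t_{ii_2\cdots i_k}v_{i_2}\cdots v_{i_k}$. This keeps the moves, divides the eigenvalues by $\rho$, and divides the eigenvectors coordinatewise by $\mathbf v$. It also replaces $M_{\alpha\beta}$ by $\rho^{-1}\mathbf v^{-\alpha}M_{\alpha\beta}\mathbf v^{\beta}$, so it preserves algebraic multiplicities by Theorem~\ref{Macaulay}. We may thus assume that $\rho=1$ and $\mathbf v=(1,\ldots,1)^{\rm T}$. Then $\sum_{\mu\in S_i}p_i(\mu)=1$ for each $i$, and $M$ is a stochastic matrix.

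\smallskip
\emph{The numerator.} By \eqref{entries}, $M$ is block diagonal with respect to the classes of $\Omega$ modulo $\Lambda$. So $Mh=h$ for every $h:\Omega\to\mathbb R$ that is constant on each class. Conversely, let $Mh=h$, and suppose that on a given class $h$ is largest at $\alpha$ and smallest at $\beta$. Each value of $h$ is a weighted average of its values one step further on. Hence $h$ keeps its largest value along every walk from $\alpha$, and its smallest value along every walk from $\beta$. By Lemmas~\ref{game}(2) and~\ref{walk}, two such walks have the same endpoint, so $h$ is constant on the class.

Lemma~\ref{game}(3) now gives $\dim\ker(I-M)=|G(\T)|$. The powers of $M$ are bounded, so its Jordan blocks for the eigenvalue $1$ have size one. Therefore $1$ is a root of $\det(\lambda I-M)$ of multiplicity $|G(\T)|$.

\smallskip
\emph{The denominator.} Suppose that $M'h=h$ for a real $h\neq0$. Changing the sign if necessary, assume that $h$ has a positive maximum, and extend $h$ by zero to the reduced vectors. A point $\alpha$ at which the maximum is attained is not reduced, so $h(\alpha)=\sum_\beta M_{\alpha\beta}h(\beta)$. As before, $h$ keeps its maximum along every walk from $\alpha$. By Lemmas~\ref{game}(1) and~\ref{walk}, one such walk ends at a stable vector. That vector is reduced, so $h$ vanishes there, a contradiction. Hence $\det(I-M')\ne0$, and Theorem~\ref{Macaulay} gives $\am(1,\T)=|G(\T)|$.

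\smallskip
\emph{The eigenvariety.} We use the familiar equality case of the triangle inequality (compare \cite{HQ14,YY11,Zheng26}). Let $\x$ be an eigenvector for $1$, and let $i$ be any index with $|x_i|$ maximal. The equation
\[
x_i^d=\sum_{\mu\in S_i}p_i(\mu)\,\x^{d\varepsilon_i+\mu}
\]
expresses $x_i^d$ as a weighted average of monomials of degree $d$, each of modulus at most $|x_i|^d$. So each of them equals $x_i^d$. In particular, $|x_j|=|x_i|$ for every arc $(i,j)$. By strong connectivity, all coordinates have the same nonzero modulus, and $\x^\mu=1$ for every move $\mu$. Conversely, any $\x\in(\CC^\times)^n$ with $\x^\mu=1$ for all moves is an eigenvector for $1$.

The vectors $\varepsilon_i-\varepsilon_n$ with $i<n$ form a basis of $\ZZ_0^n$. Hence $\x\mapsto(\alpha\mapsto\x^\alpha)$ is a bijection from $(\CC^\times)^n/\CC^\times$ to $\operatorname{Hom}(\ZZ^n_0,\CC^\times)$. We have just shown that it takes $\VV_1(\T)$ onto the homomorphisms that are trivial on $\Lambda$. These are the characters of the finite abelian group $G(\T)$, and there are $|G(\T)|$ of them.
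\end{proof}

\section{Proof of Conjecture \ref{conj2}}

A diagonal entry of a tensor contributes only the zero move. The second conjecture therefore follows from Theorem~\ref{main} by a shift.

\begin{theorem}
Every connected $k$-uniform hypergraph $H$ with spectral radius $\rho$ satisfies
\[
\am(0,\mathcal L(H))=|\VV_0(\mathcal L(H))|=|\VV_\rho(\mathcal A(H))|=\am(\rho,\mathcal A(H)).
\]
\end{theorem}

\begin{proof}
Let $\Delta$ be the maximum degree of $H$, and put $\mathcal B=\Delta\mathcal I-\mathcal L(H)$. Then $\VV_\Delta(\mathcal B)=\VV_0(\mathcal L(H))$. Since the resultant is homogeneous, $\varphi_{\mathcal B}(\lambda)=\pm\varphi_{\mathcal L(H)}(\Delta-\lambda)$, and so $\am(\Delta,\mathcal B)=\am(0,\mathcal L(H))$.

The tensor $\mathcal B$ is nonnegative and agrees with $\mathcal A(H)$ off the diagonal. Hence it is weakly irreducible, and $G(\mathcal B)=G(\mathcal A(H))$. The all-ones vector is an eigenvector of $\mathcal B$ for $\Delta$. Applying Theorem~\ref{main} to $\mathcal B$ and to $\mathcal A(H)$, we find that all four numbers equal $|G(\mathcal A(H))|$.
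\end{proof}

\end{document}
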